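\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Pic}{\operatorname{Pic}}

\title[Boundary periods and del Pezzo cone points]{Boundary periods and the
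smoothing of Calabi--Yau threefolds with del Pezzo cone points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J32 (primary); 14B07, 14D15, 32G05 (secondary)}
\keywords{Calabi--Yau threefolds, smoothing, del Pezzo cones, periods}

\begin{document}

\begin{abstract}
We give a short proof of Wuebben's homological criterion for smoothing a
projective Calabi--Yau threefold whose singular points are nodes and
anticanonical cones over $\PP^1\times\PP^1$ or over del Pezzo surfaces of
degree five, six or seven.  The class of the volume form on the link is a
coordinate on each local branch.  By Stokes' theorem, these classes are the
only obstruction to deforming the global volume form order by order.  The
proof needs no partial resolution and no $T^1$-lifting theorem.  It also shows
that the deformation space on any choice of local branches is smooth, which
removes a hypothesis previously imposed at the points of degree six.
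\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Local smoothings of the singular points of a Calabi--Yau threefold need not
come from a global one.  When these points are nodes, a smoothing exists if
and only if the exceptional curves of a small resolution satisfy a homology
relation in which every curve occurs \cite{Friedman86,Kawamata92,Tian92};
see \cite[Thm.~1.3]{RT09}.  Wuebben \cite{W} has extended this criterion to
threefolds that also have del Pezzo cone points.  We derive both directions of
his theorem from a study of one invariant, the cohomology class of the volume
form on the links of the singular points.

\subsection{The smoothing criterion}
Throughout, $X$ is a projective complex threefold, connected and normal, such
that $\omega_X\cong\cO_X$ and $H^1(X,\cO_X)=0$.  Each singular germ $(X,p)$ is
assumed to be, analytically, a node or the anticanonical cone over a surface
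$E_p$ which is $\PP^1\times\PP^1$ or a smooth del Pezzo surface of degree
five, six or seven.  We regard a node as the cone over
$E_p=\PP^1\times\PP^1$ polarized by $\cO(1,1)$.  In all cases the link $L_p$
is a circle bundle over $E_p$, and the projection identifies $H_2(L_p;\QQ)$
with $K_{E_p}^\perp\subset H_2(E_p;\QQ)$.

A \emph{branch} at $p$ is an irreducible component of the reduced
semiuniversal base of $(X,p)$.  A point of degree six has two branches, a line
$A_1$ and a plane $A_2$; every other point has one.  To each branch we attach
a subspace $R\subset K_E^\perp$ and a finite set of \emph{test functionals}
on $R$:
\begin{center}
\begin{tabular}{lll}
\toprule
branch & $R$ & test functionals\\
\midrule
node, or $\PP^1\times\PP^1$ & $\QQ(\ell_1-\ell_2)$ & the coefficient\\
degree $7$ & $\QQ(e_1-e_2)$ & the coefficient\\
degree $6$, $A_1$ & $\QQ(h-e_1-e_2-e_3)$ & the coefficient\\
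degree $6$, $A_2$ & $\{\sum\mu_ie_i:\sum\mu_i=0\}$ & $\mu_1,\mu_2,\mu_3$\\
degree $5$ & $K_E^\perp$ & $\kappa\mapsto\kappa\cdot f_i$, $1\le i\le5$\\
\bottomrule
\end{tabular}
\end{center}
Here $\ell_1,\ell_2$ are the rulings, $h,e_1,e_2,\ldots$ is the usual basis on
a blow-up of $\PP^2$, and $f_1,\ldots,f_5$ are the conic classes
$h-e_1,\ldots,h-e_4$, $2h-\sum e_i$.  The space $R$, and the test functionals
up to sign and order, do not depend on the marking.

A \emph{profile} $S$ is a choice of one branch at each singular point; we
write $R_p$ for its subspace at $p$.  Let $Y_0\to X$ be a resolution which is
small over the nodes and blows up the other singular points, and put
\[
 K_S=\ker\Bigl\{\bigoplus_pR_p\longrightarrow H_2(Y_0;\QQ)\Bigr\}.
\]
A \emph{convergent one-parameter smoothing inducing $S$} is a proper flat
family over a disc, with central fibre $X$ and all other fibres smooth, whose
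local classifying maps take values in the branches of $S$.

\begin{thmletter}[{Wuebben \cite{W}}]\label{thm:A}
A convergent one-parameter smoothing of $X$ inducing $S$ exists if and only if
some $\kappa\in K_S$ satisfies $\lambda(\kappa_p)\ne0$ for every singular
point $p$ and every test functional $\lambda$ on $R_p$.
\end{thmletter}

The test functionals are rational and finite in number, so the condition is
unchanged if $K_S$ is replaced by $K_S\otimes\CC$.

The proof has a second consequence.  Let $\Def(X)$ be the base of a
semiuniversal deformation of $X$ \cite{Grauert74}.  Choose classifying maps
$\phi_p$ from $\Def(X)$ to the local semiuniversal bases, and let $\Def^S(X)$
be the scheme-theoretic preimage of the branches of $S$.

\begin{thmletter}[smoothness for every profile]\label{thm:B}
For every profile $S$, the germ $\Def^S(X)$ is smooth of dimension
$h^1(X,\Theta_X)+\dim_\QQ K_S$.
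\end{thmletter}

In \cite{W} this is proved when $K_S\to R_p$ is nonzero at every point of
degree six, and the remaining case is left open.

\subsection{The geometric argument}
Each branch is the base $B$ of a homogeneous map $\pi\colon D\to B$, where $D$
is the affine cone over a Fano manifold.  Restricting the volume form of a
fibre to the link defines a linear isomorphism $B\to R\otimes\CC$.  It carries
the discriminant to the zero set of the test functionals, because over a
discriminant hyperplane the relevant cycle of the link lies in a complex
surface, on which every holomorphic three-form vanishes.

On a global smoothing, the classes on the links are restrictions of the class
of one closed form.  They therefore lie in $K_S\otimes\CC$, and necessity
follows.  For sufficiency we construct the deformed volume form as a power
series of closed decomposable three-forms on the regular locus.  At each order
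we choose the local parameters so that the classes on the links lie in
$K_S\otimes\CC$.  Stokes' theorem then says that the error term is exact, and
Hodge theory on the blow-up of $X$ removes it.

\subsection{Relation to earlier work}
The proof of sufficiency in \cite{W} compares local tangent spaces with link
homology, passes to crepant partial resolutions adapted to the profile, applies
Friedman's generalized $T^1$-lifting theorem \cite{Friedman25}, and blows the
resulting deformations down.  Its proof of necessity uses a simultaneous
partial resolution and a separate period calculation for each type of Milnor
fibre, partly from \cite{Wcomp}.  We use no result of \cite{W}, \cite{Wcomp}
or \cite{Friedman25}.

Several of our ideas do come from earlier work.  The local families are those
of Altmann \cite{Altmann97} and, in degree five, the Grassmannian family also
used in \cite{W}.  Necessity is proved by periods in \cite{RT09} for nodes,
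and in \cite{Wcomp,W} for cones.  In particular, periods on the link, their
linearity by scaling, and the divisibility argument of
Section~\ref{sec:necessity} appear for degree five in \cite[\S3.1]{W}.  The
description of Calabi--Yau structures by closed decomposable forms is found in
\cite{Hitchin00}, and our induction is modelled on Goto's proof of
unobstructedness for smooth manifolds \cite{Goto04}.  A cohomological
condition on the links also governs Chan's gluing of asymptotically conical
Calabi--Yau metrics into conically singular ones \cite{Chan09}.  The principle
that obstructions on a Calabi--Yau threefold are local to its singularities is
due to Gross \cite{Gross97}.

Besides textbook material, we use the known shape of the local bases
\cite{Altmann97,Gross97}, Deligne's theorem on the pole order filtration
\cite{Deligne71}, Wahl's characterization of projective space \cite{Wahl83},
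and Artin approximation \cite{Artin68}.  Each is stated where it is applied.
Section~\ref{sec:local} is local, Section~\ref{sec:forms} constructs formal
deformations, and Section~\ref{sec:criterion} proves the two theorems.

\section{Local branches and their boundary periods}\label{sec:local}

\subsection{The local models}
To each branch we attach a polarized manifold $(Z,H)$ of dimension $r+2$, as
in the following table.  The last column is explained after
Lemma~\ref{lem:disc}.
\begin{center}
\begin{tabular}{llcl}
\toprule
branch & $(Z,H)$ & $r$ & image of $\Pic Z$ in $\Pic E$\\
\midrule
node & $\PP^3$, $\cO(1)$ & $1$ & $\ell_1+\ell_2$\\
$\PP^1\times\PP^1$ & $\PP^3$, $\cO(2)$ & $1$ & $\ell_1+\ell_2$\\
degree $7$ & $\operatorname{Bl}_{\mathrm{pt}}\PP^3$, $-\frac12K_Z$ & $1$
   & $h,\ e_1+e_2$\\
degree $6$, $A_1$ & $(\PP^1)^3$, $\cO(1,1,1)$ & $1$
   & $h-e_1,\ h-e_2,\ h-e_3$\\
degree $6$, $A_2$ & $\PP^2\times\PP^2$, $\cO(1,1)$ & $2$
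   & $h,\ e_1+e_2+e_3$\\
degree $5$ & $\operatorname{Gr}(2,5)$, $\cO(1)$ & $4$ & $K_E$\\
\bottomrule
\end{tabular}
\end{center}
Let $D$ be the affine cone over $Z$ in the embedding by $|H|$.  The
\emph{model} is the following map $\pi\colon D\to B\cong\CC^r$.  For a node,
$\pi$ is a nondegenerate quadratic form on $D=\CC^4$.  In the next three rows,
$\pi$ is a linear form cutting out a smooth surface in $Z$.  In the last two
rows we have, respectively,
\begin{align*}
 D&=\{x\otimes y\}\subset\CC^3\otimes\CC^3,
   & u_i&=x_iy_i && (i\in\ZZ/3),\\
 D&=\{x\wedge y\}\subset\textstyle\bigwedge^2\CC^5,
   & u_i&=x_iy_{i+1}-x_{i+1}y_i && (i\in\ZZ/5),
\end{align*}
and $\pi$ is the map $(u_i)$ to $B=\CC^{r+1}/\CC(1,\ldots,1)$.  Thus $\pi$ is
homogeneous of degree $m$, with $m=2$ for a node and $m=1$ otherwise.  Put
$D_b=\pi^{-1}(b)$ and $E=\PP(D_0)\subset Z$.

\begin{lemma}[discriminants]\label{lem:disc}
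The critical points of $\pi$ on $D\setminus0$ are the nonzero points of
finitely many linear subspaces $N_i$, and $\pi$ maps each $N_i$ isomorphically
onto a hyperplane $B_i\subset B$.  If $r=1$, the only one is $B_1=0$.
Otherwise there are $r+1$ distinct hyperplanes; they are permuted transitively
by the cyclic shift of coordinates, and their intersection is zero.
\end{lemma}

\begin{proof}
If $r=1$, Euler's identity puts every critical point on $D_0$, where there are
none by the choice of $\pi$; take $N_1=0$.  In the other two cases a point is
critical when it is critical for some $\alpha=\sum c_iu_i\ne0$ with
$\sum c_i=0$.  Write $\eps_i$ for the standard basis vectors.

A point $x\otimes y\ne0$ is critical for $\alpha$ exactly when
$c_ix_i=c_iy_i=0$ for all $i$.  At most one $c_i$ vanishes, so
$N_i=\CC\,\eps_i\otimes\eps_i$ and $B_i=\{u_{i-1}=u_{i+1}\}$.

A point $x\wedge y\ne0$ is critical for $\alpha$ exactly when $x$ and $y$ lie
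in the kernel of the alternating form $\alpha$.  Then $\alpha$ has rank two,
that is, $c_ic_{i+2}=0$ for all $i$.  So $\alpha$ is a multiple of some
$u_i-u_{i-1}=\eps_i^*\wedge(\eps_{i+1}^*+\eps_{i-1}^*)$, whose kernel is
\[
 J_i=\langle\eps_{i+1}-\eps_{i-1},\ \eps_{i+2},\ \eps_{i+3}\rangle.
\]
On $N_i=\bigwedge^2J_i$ the forms $u_{i-1},u_i$ vanish and
$u_{i+1},u_{i+2},u_{i+3}$ are coordinates.  Hence $N_i$ maps isomorphically
onto $B_i=\{u_{i-1}=u_i\}$.
\end{proof}

Thus $D_b$ is singular exactly for $b\in\bigcup B_i$, and its singular points
tend to the vertex as $b\to0$.  Moreover $\pi$ is a submersion along
$D_0\setminus0$, so $E$ is a smooth surface.  For $m=1$ we have
$-K_Z=(r+1)H$, hence $-K_E=H|_E$, and $E$ is the del Pezzo surface named in
the first column, which is unique up to isomorphism.  The cone $D$ is
Cohen--Macaulay by Kodaira vanishing.  Therefore $\pi$ is flat along $D_0$,
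and $D_0$ is normal and is the required cone over $E$.  Restricting the obvious
generators of $\Pic Z$ to $E$ gives the lattice spanned by the classes in the
last column.  Comparison with the table in the introduction shows that
\begin{equation}\label{eq:R}
 R=(\Pic Z|_E)^\perp,\qquad \dim R=r.
\end{equation}

The manifold $D\setminus0$ has a nowhere vanishing algebraic form of top
degree, homogeneous of weight $r+1$ if $m=1$ and of weight $4$ for a node.
Dividing it by the volume form of $B$ gives a relative volume form $\omega$ of
weight $m$ wherever $\pi$ is a submersion.  We write $\omega_b$ for its
restriction to $D_b$.

Say that a smooth curve $C\subset E$ \emph{extends over} a linear subspace
$B'\subset B$ if there is a subvariety $T\subset\pi^{-1}(B')$ such that
$T\cap D_0$ is the cone over $C$, and $T\to B'$ is a smooth morphism along
$T\cap D_0\setminus0$.

\begin{lemma}[curves that extend]\label{lem:curves}
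The curve cut on $E$ by a general member of a very ample linear system on $Z$
extends over $B$.  In the $A_2$ model the exceptional curve $e_i$ extends over
$B_i$.  In degree five some smooth conic extends over each $B_i$.
\end{lemma}

\begin{proof}
For the first assertion take the cone over the divisor and use Bertini's
theorem.  In the $A_2$ model, the first projection $E\to\PP^2$ is the blow-up
of the points $[\eps_i]$; take $T=\eps_i\otimes\CC^3$.

In degree five let $M\subset\CC^5$ be a hyperplane containing $J_i$.  The form
$u_i-u_{i-1}$ vanishes on $\bigwedge^2M\supset N_i$, so $\pi$ extends to a
linear surjection $\bigwedge^2M\to B_i$, with three-dimensional kernel.  The
Pl\"ucker quadric $T=D\cap\bigwedge^2M$ meets this kernel in the cone over a
conic $C_M\subset E$, because $E$ contains no plane.  For $M\ne M'$ we have
$\bigwedge^2M\cap\bigwedge^2M'=N_i$, which meets $D_0$ only in $0$.  So the
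conics $C_M$ are pairwise disjoint.  As $E$ contains only finitely many lines,
the general $C_M$ is a smooth conic, and this is the required smoothness of
$T\to B_i$.
\end{proof}

\subsection{Boundary periods}
Since $\pi$ is a submersion along $D_0\setminus0$, there is a $C^\infty$ map
$(x,b)\mapsto\psi_b(x)\in D_b$, defined near $(D_0\setminus0)\times\{0\}$,
with $\psi_0=\mathrm{id}$.  We fix one.  For $g\in\cO_{D,0}$, take a link
$L\subset D_0$ inside a ball on which $g$ is defined, and for small $b$ put
\[
 \Pi_g(b)=[\psi_b^*(g\omega_b)]\in H^3(L;\CC)
          \cong H_2(L;\CC)=K_E^\perp\otimes\CC .
\]
The germ of $\Pi_g$ at $0$ does not depend on $\psi$ or $L$.  Its components
are periods of a holomorphic family of forms over compact cycles that avoid
the critical locus.  They are therefore holomorphic in $b$, and jointly in any
parameter on which $g$ depends holomorphically.  For a smooth curve
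$C\subset E$, let $L_C\subset L$ be the circle bundle over $C$.  Then
\begin{equation}\label{eq:tube}
 \Pi_g(b)\cdot C=\pm\int_{\psi_b(L_C)}g\omega_b .
\end{equation}

\begin{proposition}[periods are coordinates]\label{prop:periods}
Put $P=\Pi_1$, and let $g\in\cO_{D,0}$.
\begin{enumerate}
\item The map $P$ is linear, and $\Pi_g(b)=g(0)P(b)+O(|b|^2)$.
\item The map $\Pi_g$ takes values in $R\otimes\CC$, and
 $P\colon B\to R\otimes\CC$ is an isomorphism.
\item The hyperplanes $B_i$ are exactly the kernels of the forms
 $\lambda\circ P$, with $\lambda$ a test functional.  Moreover
 $\lambda\circ\Pi_g$ vanishes on $\ker(\lambda\circ P)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Put $g_s(x)=g(sx)$.  Multiplication by $s$ maps $D_b$ to $D_{s^mb}$, and
$\omega$ has weight $m$.  So $\Pi_g(s^mb)=s^m\Pi_{g_s}(b)$ for $s$ near $1$,
and by analytic continuation for $|s|\le1$.  Letting $s\to0$ gives
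$\Pi_g(0)=0$ and $d\Pi_g|_0(b)=g(0)P(b)$.  The case $g=1$ shows that $P$ is
linear.

(2) Suppose that $C$ extends over $B'$, and let $b\in B'$ be small.  Then
$L_C$ can be transported inside $T$ to a cycle in the complex surface
$T\cap D_b$.  This cycle is close to $\psi_b(L_C)$, hence homologous to it.  A
holomorphic three-form vanishes on a complex surface, so \eqref{eq:tube} gives
\begin{equation}\label{eq:vanish}
 \Pi_g(b)\cdot C=0\qquad(b\in B').
\end{equation}
Very ample classes span $\Pic Z$.  By Lemma~\ref{lem:curves} and \eqref{eq:R},
$\Pi_g$ therefore takes values in $R\otimes\CC$, and it remains to show that
$P$ is injective.  The quotient of the nodal model by $\pm1$ is the model in
the second row, and a finite cover of links is injective on complex
cohomology.  So we may assume $m=1$.

Let $b$ lie on no $B_i$, and let $V\subset Z$ be the linear section
$\pi\in\CC b$.  On $V$ we have $\pi=wb$ for a linear form $w$.  Both
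$E=\{w=0\}$ and $V\setminus E\cong D_b$ are smooth, so $V$ is a smooth
threefold with $K_V=-2E$.  The nowhere vanishing algebraic form $\omega_b$ on
$V\setminus E$ is thus a section of $\Omega^3_V(2E)$.  The threefold $V$ is
$\PP^3$, $\operatorname{Bl}_{\mathrm{pt}}\PP^3$, $(\PP^1)^3$, the flag
threefold or the quintic del Pezzo threefold, and in each case $H^3(V;\CC)=0$
\cite[Ch.~12]{IP99}.

Suppose that $P(b)=0$.  For small $s\ne0$, the intersection of $D_{sb}$ with
the unit sphere projects onto $\{\|w\|=|s|\}\subset V$, the boundary of a
tubular neighborhood of $E$.  The class of $\omega_b$ therefore vanishes on
this boundary.  By Mayer--Vietoris it extends to $V$, so it is zero in
$H^3(V\setminus E;\CC)$.  Now the complex
$\Omega^2_V(E)\to\Omega^3_V(2E)$ is quasi-isomorphic to
$\Omega_V^{\ge2}(\log E)$, and its hypercohomology injects into
$H^*(V\setminus E;\CC)$ \cite[(3.1.11), (3.2.13)]{Deligne71}.  Hence
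$\omega_b$ is the differential of a nonzero element of
\[
 H^0(V,\Omega^2_V(E))\cong H^0(V,\Theta_V(-E)).
\]
By Wahl's theorem \cite{Wahl83}, a smooth projective threefold $V$ with an
ample divisor $E$ for which this group is nonzero is $\PP^3$, with $E$ a
plane.  This contradicts $K_V=-2E$.

So the linear space $\ker P$ lies in $\bigcup B_i$, and hence in one $B_i$.
If $r=1$ it is zero.  If $r>1$, the cyclic shift multiplies $\omega$ by a
constant and thus preserves $\ker P$.  Then $\ker P\subset\bigcap B_i=0$.

(3) For $r=1$ this follows from (1) and (2).  Otherwise let $C_i$ be the curve
of Lemma~\ref{lem:curves} that extends over $B_i$.  Intersection with $C_i$ is,
up to sign, a test functional $\lambda$, since every conic on the quintic
surface has one of the classes $f_j$.  By \eqref{eq:vanish}, each
$\lambda\circ\Pi_g$ vanishes on $B_i$.  By (2), $\lambda\circ P\ne0$, so its
kernel is $B_i$.  The $r+1$ distinct hyperplanes account for all $r+1$ test
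functionals.
\end{proof}

\subsection{The models are the branches}
Put $\Lambda_n=\CC[t]/(t^{n+1})$.

\begin{lemma}[leading terms]\label{lem:leading}
Consider two models of the same cone, possibly equal, with period maps $P$ and
$P'$.  Let $k\ge1$.  If their pullbacks to $\Lambda_k$ along $t^k\beta$ and
$t^k\beta'$ are isomorphic deformations of the germ at the vertex, then
$P'(\beta')=cP(\beta)$ for some $c\ne0$.
\end{lemma}

\begin{proof}
Away from the vertex the isomorphism carries $\omega'$ to $g\omega$ for a unit
$g$.  By normality of $D_0$ and flatness, $g$ extends to a unit at the vertex;
lift it to $\cO_{D,0}[t]$.  The relative de Rham complex of the punctured germ
resolves the constant sheaf $\Lambda_k$, so a relative three-form has a class
in $H^3(L;\CC)\otimes\Lambda_k$ which is invariant under isomorphisms of
deformations.  By Proposition~\ref{prop:periods}(1), the classes of $\omega'$
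and $g\omega$ are $t^kP'(\beta')$ and $t^kg(0,0)P(\beta)$.
\end{proof}

\begin{corollary}\label{cor:branches}
A classifying map of each model is an isomorphism from $(B,0)$ onto the
corresponding branch.  In degree six the tangent spaces of the two branches
meet only in zero.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:leading} with $k=1$.  Since $P$ is injective, so is the
Kodaira--Spencer map of each model, and the classifying map embeds $(B,0)$ in
a branch.  The two spaces $R$ in degree six meet only in zero, so the same
holds for the two Kodaira--Spencer images.  The base of a node is a line.  By
\cite[(2.5) and \S9]{Altmann97}, the reduced base is a line for
$\PP^1\times\PP^1$ and in degree seven, and is the union of a line and a plane
in degree six.  In degree five $\dim T^1=4$ \cite[\S5.5]{Gross97}.  Comparing
dimensions proves the assertion for all models but $A_1$.  That model is not
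tangent to the plane, so it fills the line.
\end{proof}

\section{Deformations from closed three-forms}\label{sec:forms}

Fix a profile $S$, and identify each germ $(X,p)$ with the central fibre of
the model $D_p\to B_p$ of its branch.  Let $U$ be the regular locus of $X$,
and let $\Omega_0$ be a holomorphic volume form on $U$.  Let $W\subset U$ be
the complement of small open conical neighborhoods of the singular points, so
that $\partial W=\bigsqcup L_p$.  By excision and duality, $H_3(Y_0,W)$ is the
third cohomology group of the exceptional set of $Y_0$, which is zero.  Hence
$H_2(W)\to H_2(Y_0)$ is injective, and Poincar\'e--Lefschetz duality on $W$
gives
\begin{equation}\label{eq:K}
 K_S\otimes\CC=\Bigl(\bigoplus_pR_p\otimes\CC\Bigr)\cap
 \operatorname{im}\bigl\{H^3(W;\CC)\to H^3(\partial W;\CC)\bigr\}.
\end{equation}

\subsection{Primitives on the blow-up}
Let $f\colon\Xt\to X$ be the blow-up of all the singular points.  It is a
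smooth projective threefold with exceptional divisors $E_p$.  We say that a
$C^\infty$ form lies in $F^2$ if it has only components of type $(i,j)$ with
$i\ge2$.

\begin{lemma}\label{lem:primitive}
Let $\sigma$ be an exact four-form on $\Xt$ that lies in $F^2$ and vanishes
near $\bigcup E_p$.  Then $\sigma=d\eta$, where $\eta$ lies in $F^2$ and is a
holomorphic three-form near $\bigcup E_p$.
\end{lemma}

\begin{proof}
We first check that $R^1f_*\Omega^2_{\Xt}=0$.  The conormal bundle of $E=E_p$
is $\cO_E(H)$, and $\Omega^2_{\Xt}|_E$ is an extension of $\Omega^2_E$ by
$\Omega^1_E(H)$.  By the theorem on formal functions it suffices to show that
\[
 H^1(E,\Omega^2_E(kH))=0,\qquad H^1(E,\Omega^1_E((k+1)H))=0\qquad(k\ge0).
\]
The first group vanishes by rationality of $E$ and Kodaira vanishing.  For a
node the second vanishes by the K\"unneth formula.  In the other cases it is
$H^1(E,\Theta_E(kH))$, which is zero for $k=0$ because $E$ is rigid.  On a
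smooth elliptic curve $C\in|H|$, the bundle $\Theta_E(kH)|_C$ is an extension
of line bundles of positive degree when $k\ge1$, so it has no $H^1$.  The
vanishing follows by induction on $k$.

Since $\Xt$ is compact K\"ahler, an exact form in $F^2$ has a primitive $\eta$
in $F^2$.  Near $E_p$ we have $d\eta=0$, so $\bar\partial\eta^{2,1}=0$.  By the
vanishing just proved, $\eta^{2,1}=\bar\partial\xi$ on a smaller neighborhood,
with $\xi$ of type $(2,0)$.  Subtract $d(\chi\xi)$ from $\eta$, where $\chi$
is a cut-off function equal to $1$ near $E_p$.  Near $E_p$ the new primitive
is closed of type $(3,0)$, hence holomorphic.
\end{proof}

\subsection{Extending the volume form}
For polynomials $b\in tB_p[t]$ and $g\in\cO_{D_p,0}[t]$, let $\Phi(b,g)$ be
the Taylor series at $0$, in the \emph{real} variable $t$, of
\[
 \psi_{b(t)}^*\bigl(g(\cdot,t)\,\omega_{b(t)}\bigr).
\]
Its coefficients are closed three-forms on a punctured neighborhood of $p$.
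Its class on $L_p$ is the Taylor series of $\Pi_{g(\cdot,t)}(b(t))$.

\begin{definition}\label{def:jet}
An \emph{adapted $n$-jet} consists of a polynomial
$\Omega=\Omega_0+t\Omega_1+\cdots+t^n\Omega_n$ of complex $C^\infty$
three-forms on $U$, with $\Omega_0$ as above, and of polynomials $b_p,g_p$ of
degree at most $n$ for each $p$, such that modulo $t^{n+1}$:
\begin{enumerate}
\item[(a)] $\Omega\equiv\Phi(b_p,g_p)$ on a punctured neighborhood of each $p$;
\item[(b)] locally on $U$, $\Omega\equiv\theta_1\wedge\theta_2\wedge\theta_3$
 for one-forms $\theta_i$ depending polynomially on $t$;
\item[(c)] $d\Omega\equiv0$.
\end{enumerate}
\end{definition}

By normality, $\Omega_0=g_p\omega_0$ near $p$ for a unit $g_p\in\cO_{D_p,0}$.
So $\Omega_0$ is an adapted $0$-jet.  The nonzero value $c_p$ of this unit at
the vertex depends only on $\Omega_0$.  For any adapted $1$-jet,
Proposition~\ref{prop:periods}(1) gives
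\begin{equation}\label{eq:first}
 [\Omega_1|_{L_p}]=c_p\,P_p(b_p'(0)).
\end{equation}

\begin{proposition}[extension]\label{prop:extend}
Let $n\ge1$ and $\kappa\in K_S\otimes\CC$.  Every adapted $(n-1)$-jet extends
to an adapted $n$-jet with $[\Omega_n|_{L_p}]=\kappa_p$ for all $p$.
\end{proposition}

\begin{proof}
We arrange (a), (b) and (c) in turn.

The class on $L_p$ of the coefficient of $t^n$ in $\Phi(b_p,g_p)$ lies in
$R_p\otimes\CC$.  Adding $t^n\beta$ to $b_p$ leaves the lower coefficients
unchanged and adds $c_pP_p(\beta)$ to this class.  By
Proposition~\ref{prop:periods}(2) we can choose $\beta$ so that the class
becomes $\kappa_p$.  The resulting coefficient defines $\Omega_n$ near $p$,
where (a), (b) and (c) now hold.

The nonzero decomposable vectors in $\bigwedge^3\CC^6$ form a complex manifold
$G$, and $(\theta_i)\mapsto\theta_1\wedge\theta_2\wedge\theta_3$ is a
submersion onto $G$.  Condition (b) thus says that at each point of $U$ the
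polynomial $\Omega$ is the $n$-jet of a curve in $G$.  The tangent space of
$G$ at $\Omega_0$ consists of the three-forms in $F^2$.  With the lower terms
fixed, the forms $\Omega_n$ that satisfy (b) are therefore the sections of an
affine bundle modelled on the three-forms in $F^2$.  By a partition of unity,
choose such a section on $U$ that agrees with the given ones near the singular
points.

The form $\sigma=d\Omega_n$ has compact support in $U$, and
$d\Omega=t^n\sigma$.  Each term of $d(\theta_1\wedge\theta_2\wedge\theta_3)$
has two of the $\theta_i$ as factors, so
$d\Omega\wedge\theta_i\wedge\theta_j\equiv0$ for all $i,j$.  At $t=0$ the
$\theta_i$ are a frame of $(1,0)$-forms.  Hence the product of $\sigma$ with
every $(2,0)$-form is zero.  This forces $\sigma^{1,3}=0$, so $\sigma$ lies in
$F^2$.

Take $W$ so large that its interior contains the support of $\sigma$.  By
\eqref{eq:K} there is a closed three-form $\zeta$ on $W$ that is cohomologous
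to $\Omega_n$ on $\partial W$.  For every closed two-form $\tau$ on $\Xt$,
Stokes' theorem gives
\[
 \int_{\Xt}\sigma\wedge\tau=\int_{\partial W}\Omega_n\wedge\tau
 =\int_{\partial W}\zeta\wedge\tau=0 .
\]
By Poincar\'e duality, $\sigma$ is exact on $\Xt$.  Let $\eta$ be the
primitive of Lemma~\ref{lem:primitive}, and replace $\Omega_n$ by
$\Omega_n-\eta$.  Now (c) holds, and (b) persists because $\eta$ lies in
$F^2$.  Near $p$, normality gives $\eta=q_p\omega_0$ with
$q_p\in\cO_{D_p,0}$, so replacing $g_p$ by $g_p-t^nq_p$ restores (a).  The
class on $L_p$ has changed by $-\Pi_{q_p}(0)=0$.
\end{proof}

\subsection{The associated deformation}
The next lemma is the formal version of the fact that a closed decomposable
volume form defines a complex structure.

\begin{lemma}\label{lem:deformation}
An adapted $n$-jet determines a flat deformation $X_n$ of $X$ over
$\Lambda_n$, compatibly with truncation.  The germ of $X_n$ at $p$ is the
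pullback of the model along $b_p$.
\end{lemma}

\begin{proof}
On $U$ consider the sheaf of $\Lambda_n$-algebras
\[
 \cO_n=\{\varphi\in C^\infty_U\otimes\Lambda_n:\ d\varphi\wedge\Omega=0\}.
\]
We claim that locally $\Omega=dz_1\wedge dz_2\wedge dz_3$, where the
$z_i\in C_U^\infty\otimes\Lambda_n$ lift holomorphic coordinates.  For $n=0$
this is standard.  By induction we may assume that
$\Omega-dz_1\wedge dz_2\wedge dz_3=t^n\nu$.  The form $\nu$ is closed, and it
lies in $F^2$ because both terms on the left satisfy (b).  The Dolbeault lemma
and the holomorphic Poincar\'e lemma give it a local primitive of type
$(2,0)$, say
\[
 v_1\,dz_2\wedge dz_3+v_2\,dz_3\wedge dz_1+v_3\,dz_1\wedge dz_2 \pmod t.
\]
Replacing $z_i$ by $z_i+t^nv_i$ proves the claim.

Substitution $\varphi\mapsto\varphi(z_1,z_2,z_3)$, defined by the finite
Taylor expansion in $t$, is locally an injective homomorphism
$\cO_U\otimes\Lambda_n\to\cO_n$.  It is surjective: the lowest coefficient of a
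section of $\cO_n$ is holomorphic, so it can be subtracted off and the argument
repeated.  Thus $\cO_n$ is a flat deformation of $\cO_U$.

Near $p$, send a holomorphic function $\varphi(x,t)$ on the pullback of the
model to the Taylor polynomial of $\varphi(\psi_{b_p(t)}(x),t)$.  By (a), this
maps the structure sheaf of the pullback over $\Lambda_n$ to $\cO_n$ on a
punctured neighborhood of $p$.  It is a homomorphism of flat
$\Lambda_n$-algebras which is the identity modulo $t$, hence an isomorphism.
Gluing along these isomorphisms gives $X_n$.  Every step commutes with
truncation.
\end{proof}

\section{The smoothing criterion}\label{sec:criterion}

\subsection{Necessity}\label{sec:necessity}
Let $\cX\to\Delta$ be a smoothing inducing $S$.  Its relative dualizing sheaf
is invertible near $X$, and $H^1(X,\omega_X)=0$.  By cohomology and base
change, $\Omega_0$ extends to a relative volume form $\Omega_t$ after
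shrinking $\Delta$.  By Corollary~\ref{cor:branches}, the family near $p$ is
$\{(x,t):\pi(x)=b_p(t)\}$ for a holomorphic arc $b_p$ in $B_p$.  As $\cX$ is
normal, we have $\Omega_t=g_p(\cdot,t)\,\omega_{b_p(t)}$ there, for a
holomorphic function $g_p$ on a neighborhood of the origin in
$D_p\times\Delta$ with $g_p(0,0)=c_p\ne0$.

The family is $C^\infty$-trivial along $W$.  For small $t$, the closed form
$\Omega_t$ thus defines a class in $H^3(W;\CC)$, whose restriction to $L_p$ is
\[
 \kappa_p(t)=\Pi_{g_p(\cdot,t)}(b_p(t))\in R_p\otimes\CC .
\]
By \eqref{eq:K}, $\kappa(t)\in K_S\otimes\CC$.

Let $\lambda$ be a test functional on $R_p$.  By
Proposition~\ref{prop:periods}(3), the holomorphic function
$(b,t)\mapsto\lambda(\Pi_{g_p(\cdot,t)}(b))$ is divisible by the linear form
$\lambda(P_p(b))$.  By Proposition~\ref{prop:periods}(1), the quotient takes
the value $c_p$ at the origin.  So $\lambda(\kappa_p(t))$ is a unit times
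$\lambda(P_p(b_p(t)))$.  For small $t\ne0$ the fibre of $\cX$ is smooth, so
$b_p(t)$ lies on no discriminant hyperplane, and $\lambda(P_p(b_p(t)))\ne0$.
Hence $\kappa(t)$ satisfies the condition of Theorem~\ref{thm:A} for every
small $t\ne0$.  No assumption has been made on the order of contact of $b_p$
with the discriminant.

\subsection{Sufficiency}\label{sec:sufficiency}
Let $\kappa\in K_S$ satisfy the condition of Theorem~\ref{thm:A}.  Starting
from $\Omega_0$, apply Proposition~\ref{prop:extend} with this $\kappa$ for
$n=1$, and with $\kappa=0$ for each $n\ge2$.  Lemma~\ref{lem:deformation}
gives a compatible system of deformations $X_n$.  By versality it is induced
by a formal arc in $\Def(X)$.  A formal solution of a system of analytic
equations agrees to any prescribed order with a convergent solution
\cite[Thm.~1.2]{Artin68}.  So there is a proper flat family $\cX\to\Delta$
whose first-order part is $X_1$.

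By \eqref{eq:first}, a local classifying arc of $\cX$ at $p$ has derivative
\[
 \beta_p=c_p^{-1}P_p^{-1}(\kappa_p)\in B_p\setminus\{0\}.
\]
The arc lies in some branch, because the disc is reduced and irreducible.  By
Corollary~\ref{cor:branches} this branch is $B_p$.  By
Proposition~\ref{prop:periods}(3), $\beta_p$ lies on no discriminant
hyperplane, so the arc avoids these hyperplanes for small $t\ne0$.  The
corresponding fibres of $\cX$ are smooth in a fixed neighborhood of each $p$.
They are smooth elsewhere by properness and openness of smoothness.  After
shrinking $\Delta$, the family is a smoothing inducing $S$.  This completes
the proof of Theorem~\ref{thm:A}.\qed

\subsection{Smoothness for every profile}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
A tangent vector $v$ to $\Def^S(X)$ is a deformation $X_1$ over $\Lambda_1$
whose germ at each $p$ is the pullback of the model along $t\beta_p$, for a
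unique $\beta_p\in B_p$.  We show that it comes from an adapted $1$-jet.  The
$\Lambda_1$-algebra maps $\cO_{X_1}|_U\to C^\infty_U\otimes\Lambda_1$ that
lift the inclusion of $\cO_U$ form a torsor under the fine sheaf of
$C^\infty$ vector fields of type $(1,0)$.  So there is a global one which,
near each $p$, is Taylor expansion along $\psi_{t\beta_p}$.  Since
$H^1(X,\omega_X)=0$, the form $\Omega_0$ lifts to a relative volume form on
$X_1$.  Its image under the chosen map is an adapted $1$-jet with
$b_p=t\beta_p$, and the associated deformation is $X_1$.

By \eqref{eq:K} and \eqref{eq:first}, the linear map
$v\mapsto(c_pP_p(\beta_p))_p$ takes values in $K_S\otimes\CC$.  It is
surjective by Proposition~\ref{prop:extend}.  Its kernel is the space
$H^1(X,\Theta_X)$ of locally trivial deformations, because each $P_p$ is
injective.  So the tangent space of $\Def^S(X)$ has the stated dimension.

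Extending the $1$-jet to all orders gives formal arcs $b_p$ in $B_p$ and a
formal arc $\gamma$ in $\Def(X)$ with tangent $v$.  Each $\phi_p\circ\gamma$
lies in a branch, because $\CC[[t]]$ is a domain.  Suppose that it does not
lie in $B_p$.  Then $p$ has degree six, and $\phi_p\circ\gamma$ is a nonzero
arc in the other branch.  The arcs $b_p$ and $\phi_p\circ\gamma$ induce
isomorphic deformations of the germ to every order.  Apply
Lemma~\ref{lem:leading} at the lowest order at which one of them is nonzero.
The two spaces $R$ meet only in zero and both period maps are injective, so
both coefficients at that order vanish, a contradiction.  Thus $\gamma$ lies
in $\Def^S(X)$.

Finally, embed $\Def^S(X)$ in its Zariski tangent space.  Every vector of this
space is tangent to a formal arc in $\Def^S(X)$, so the lowest homogeneous
part of a nonzero equation would vanish identically.  There is therefore no
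such equation, and the germ is smooth.
\end{proof}

\end{document}
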